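# Instantons through a central well: Fabry–Pérot sums and the Cauchy law in several dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the lowest doublet of two symmetric wells separated by a deeper central well, in any dimension and without assuming integrability. We prove a formula for its splitting, valid to all orders in $\hbar$, and show that the real trajectory continuing the instanton determines its behaviour. If this trajectory is periodic and stable, the splitting is a Fabry–Pérot sum over transverse modes. Otherwise we randomise the depth of the wells and an arbitrarily weak film on the symmetry plane. We then prove that the splitting has a Cauchy law whose centre and width are given by a sum over complex-time orbits. For an aperiodic trajectory the centre is zero and the width is the escape rate. No random-matrix hypothesis is used.

## I. Introduction: when the staircase does not close

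A deep well placed between two symmetric wells gives the simplest example of resonant tunnelling. Le Deunff and Mouchet [1] described it in one dimension with complex-time paths shaped like a staircase. The particle crosses one barrier in imaginary time, oscillates in the central well in real time, and then crosses the other barrier. Summing over the oscillations gives a splitting proportional to the inverse sine of a central action. They proposed that similar sums hold in several dimensions and left open which orbits should be kept. The one-dimensional problem has since been treated for square wells [2] and by exact WKB methods [3].

Two obstacles appear in dimension $d\ge2$. First, the central levels have mean spacing of order $\hbar^d$, and nothing is known about them individually. The rigorous theory of Helffer and Sjöstrand [4,5] treats an intermediate well that is non-resonant.

Second, the real trajectory leaving the end of the instanton generally never reaches the mirror image of that point, so the staircase does not close. The established description of such situations is statistical. Leyvraz and Ullmo [6] obtained a Cauchy law for chaos-assisted splittings from a model in which the even and odd spectra are independent random sequences (see [7] for a recent review). The Cauchy law for a single Herglotz function is a general fact [8]. A splitting, however, is the difference of two such functions, and their independence is the essential assumption of the model.

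We address both obstacles for a Schrödinger operator. The main results are the splitting formula (8), its Fabry–Pérot form (18), and the limit laws (19) and (20). To our knowledge, (19) and (20) are the first derivation of this Cauchy law for a Schrödinger operator in which the independence of the two parities is proved.

Several ingredients come from earlier work. Gaussian injection at a turning point and the resulting periodic-orbit sums appear in heuristic theories of double wells [9] and of resonant diodes [10]. WKB states were continued through a caustic, by other methods, in [11]. The use of characteristic functions of Herglotz functions follows [8], where the idea is traced to Mello.

Section II gives an exact expression for the splitting and Sec. III its semiclassical form. Stable orbits are treated in Sec. IV and the Cauchy law in Sec. V. The technical estimates are in the appendices.

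## II. Tunnelling splittings

Let $\mathsf S$ be the reflection $q_1\mapsto-q_1$ of $\mathbb R^d$, let $\Sigma=\{q_1=0\}$, and let $\Omega=\{q_1>0\}$. We consider

$$\hat H=-\tfrac{\hbar^2}{2}\Delta+V(q)+\hbar\mu\,\chi(q)+\hbar\lambda\,\delta(q_1).\tag{1}$$

The potential $V$ is smooth, $\mathsf S$-invariant and tends to $+\infty$. Distances are measured with the Agmon length $\int\sqrt{2\max(V,0)}\,|dq|$. We assume the following.

**(H1)** The set $\{V\le0\}$ is the disjoint union of two non-degenerate minima $a\in\Omega$ and $\mathsf Sa$, with $V(a)=0$, and a compact central well $U$ with $\nabla V\ne0$ on $\partial U$.

**(H2)** For some $\delta>0$, there is exactly one shortest path from $a$ to $Z=U\cup\{q_1\le\delta\}$. It has length $\mathcal A>0$ and ends at a point $y\in\partial U$ with $y_1>\delta$.

This path is the instanton $q(\tau)$, $\tau\le0$. It satisfies $\ddot q=\nabla V$, $q(-\infty)=a$, $q(0)=y$ and $\dot q(0)=0$. Write $\nabla V(y)=-\mathcal F\mathbf n$ with $\mathcal F>0$ and $|\mathbf n|=1$.

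The distance $\varphi$ from $a$ is smooth near $a$ and near $q(\tau)$ for $\tau<0$ [4]. The graph of $\nabla\varphi$ lies in the unstable manifold of $(a,0)$ for $p^2/2-V$. Our third assumption is that the instanton is non-degenerate.

**(H3)** The tangent space of this manifold at $(y,0)$ is

$$\{(X,\,KX+s\mathbf n):X\perp\mathbf n,\ s\in\mathbb R\},\tag{2}$$

with $K$ positive definite on $\mathbf n^\perp$.

The smooth symmetric function $\chi$ equals 1 near $a$ and $\mathsf Sa$ and is supported sufficiently close to them. Thus $\mu$ tunes the depth of the outer wells. The parameter $\lambda\ge0$ is the strength of a semi-transparent film on $\Sigma$; it may be zero until Sec. V. All estimates are uniform for bounded $\mu$ and $\lambda$.

We work in $L^2(\Omega)$. The even sector ($+$) has the boundary condition $\hbar\partial_1u=\lambda u$, and the odd sector ($-$) has $u=0$.

Let $\psi$ be the Dirichlet ground state in a small ball around $a$. Its energy is $\varepsilon=E_0+\hbar\mu+O(\hbar^\infty)$, where $E_0=O(\hbar)$ is independent of $\mu$.

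Fill the outer wells with a smooth symmetric bump $B\ge0$ of small support, with $B(a)>0$. This defines the central operators, their resolvents and the difference of the resolvents:

$$\hat H_c^\pm=-\tfrac{\hbar^2}{2}\Delta+V+B,\qquad R^\pm(E)=(\hat H_c^\pm-E)^{-1},\qquad D=R^+-R^-.$$

Fix $M\ge d+2$ and suppose that

$$\operatorname{dist}\big(E_0+\hbar\mu,\ \operatorname{spec}\hat H_c^\pm\big)\ge\hbar^M.\tag{3}$$

There are $O(\hbar^{-d})$ central levels below any fixed energy, uniformly in $\lambda\ge0$. Hence (3) excludes a set of $\mu$ of measure $O(\hbar)$, which plays no role in the limit laws.

Under (3), each sector of $\hat H$ has exactly one eigenvalue $E^\pm$ within $\hbar^M/2$ of $E_0+\hbar\mu$ (Appendix A). With real normalised eigenfunctions $u^\pm$,

$$u^\pm=\psi+O(e^{-c/\hbar}),\qquad E^\pm=\varepsilon+O(e^{-c/\hbar}).\tag{4}$$

The splitting is $\Delta E=E^--E^+$.

Put $f^\pm=(B-\hbar\mu\chi)u^\pm$, so that $u^\pm=R^\pm(E^\pm)f^\pm$. The equality $\langle f^-,u^+\rangle=\langle u^-,f^+\rangle$ and the resolvent identity give the exact relation

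$$\Delta E\;\langle R^+(E^-)f^-,u^+\rangle=\langle f^-,D(E^-)f^+\rangle.\tag{5}$$

By (3) and (4), the bracket on the left is $1+O(e^{-c'/\hbar})$. The shift common to the two levels has cancelled in (5), so we never need to compute it.

## III. Semiclassical expressions

### A. The instanton and the escape rate

The leading WKB amplitude $\mathsf a_0$ of $\psi$ along the instanton is given by

$$\mathsf a_0(q(\tau))^2=\sqrt{\frac{\det\varphi''(a)}{\pi^d}}\;\exp\Big(-\!\int_{-\infty}^{\tau}\big[\Delta\varphi-\Delta\varphi(a)-2\mu(1-\chi)\big]d\tau'\Big).\tag{6}$$

The limit $J=\lim_{\tau\to0^-}|\dot q(\tau)|\,\mathsf a_0(q(\tau))^2$ is finite and positive (Appendix B). We define

$$\Gamma=\Big(\frac{\pi^{d-1}\hbar}{\det K}\Big)^{1/2}J\,e^{-2\mathcal A/\hbar}.\tag{7}$$

This is $\hbar$ times the WKB flux through the end of the instanton, that is, the usual one-bounce escape width.

**Result 1.** *Assume (H1)–(H3) and (3). Then*

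$$\Delta E=\langle w,\,D(E_0+\hbar\mu)\,w\rangle+O(\hbar^\infty e^{-2\mathcal A/\hbar}),\tag{8}$$

*where $w$ is a wave packet at rest at $y$, independent of $\lambda$. For every $L$ it has a finite expansion*

$$w=\Big(\frac{\hbar\mathcal FJ}{2\pi}\Big)^{1/2}e^{-\mathcal A/\hbar}\Big[g_0+\sum_\alpha O(\hbar^{1/2})\,g_\alpha+O(\hbar^L)\Big].\tag{9}$$

*Here $g_\alpha=\hbar^{-d/4}X^\alpha G(X)$, $X=(q-y)/\sqrt\hbar$ and $G=e^{-X\cdot QX/2}$. The matrix $Q>0$ is independent of $\mu$ and $\hbar$, and its quadratic form agrees with $K$ on $\mathbf n^\perp$.*

To prove this, let $d_Z$ be the distance to $Z$, truncated at $\mathcal A+1$. Appendix A shows that, for $f_1,f_2$ supported in $\{q_1>\delta\}$,

$$|\langle f_1,D(E^-)f_2\rangle|\le\hbar^{-C}\,\|e^{-d_Z/\hbar}f_1\|\,\|e^{-d_Z/\hbar}f_2\|.\tag{10}$$

Call such a function *negligible* if its weighted norm is $O(\hbar^\infty e^{-\mathcal A/\hbar})$. Appendix B constructs $v$ and $w$, compactly supported in $\{q_1>\delta\}$ and with weighted norms $O(\hbar^{-C}e^{-\mathcal A/\hbar})$, such that

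$$f^\pm=(\hat H_c-\varepsilon)v+w+\text{negligible}.\tag{11}$$

By (4) we may replace $\varepsilon$ by $E^-$ in (11). The function $v$ satisfies both boundary conditions, so $D(E^-)(\hat H_c-E^-)v=0$. Inserting (11) in (5) and using (10) gives (8) with $D$ evaluated at $E^-$. By (3), moving this argument by $O(\hbar^\infty)$ changes only the remainder. ∎

### B. The orbit sum

Let $(x(t),p(t))$ be the real trajectory of $p^2/2+V$ starting from $(y,0)$. It meets $\Sigma$ at times $0<t_1<t_2<\dots$, with normal speeds $\xi_j$. These speeds are positive, because the set $\{q_1=p_1=0\}$ is invariant.

Let $T\in(0,\infty]$ be the first positive time at which the trajectory reaches $(y,0)$ or $(\mathsf Sy,0)$. If $T<\infty$, let $m$ be the number of crossings before $T$, and put

$$\Theta=\frac1\hbar\Big(\int_0^T|p|^2dt+E_0T\Big).$$

Let $\mathcal M(t)$ be the propagator of $-\frac12\Delta_X+\frac12X\cdot V''(x(t))X$, and put $\mathcal M=\mathsf S^m\mathcal M(T)$. The linearised return map fixes the flow direction $(0,\mathbf n)$, so $\mathcal M$ commutes with multiplication by $\mathbf n\cdot X$. It therefore induces a unitary operator on $L^2(\mathbf n^\perp)$ through

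$$(\mathcal Mf)|_{\mathbf n^\perp}=\mathcal M_\perp(f|_{\mathbf n^\perp}).$$

This is a metaplectic operator of the Poincaré map, with its phase fixed by the definition.

Let $G_\perp$ be the normalised restriction of $G$ to $\mathbf n^\perp$. Define

$$c_k=\langle G_\perp,\mathcal M_\perp^kG_\perp\rangle,\qquad\mathcal G(\zeta)=\frac i2+i\sum_{k\ge1}c_k\zeta^k\quad(|\zeta|<1).\tag{12}$$

The $k$th term is the contribution of the staircase orbit whose real step lasts $kT$. The $c_k$ are moments of a probability measure on the circle. Thus $\operatorname{Im}\mathcal G\ge0$, and $\mathcal G$ has boundary values almost everywhere.

The reflection coefficients of the film are $r_j(\lambda)=(\xi_j-i\lambda)/(\xi_j+i\lambda)$. Set $r^+=r_1\cdots r_m$, $r^-=(-1)^m$, and

$$\mathcal G_\pm=\mathcal G\big(r^\pm e^{i(\Theta+\mu T)}\big).\tag{13}$$

If $T=\infty$, all terms with $k\ge1$ are absent and $\mathcal G_\pm=i/2$.

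### C. Reduction to two Herglotz functions

Put $A^\pm=(\hat H_c^\pm-E_0)/\hbar$. Let $A_0$ be the same operator on $\mathbb R^d$ without the film. Let $A_z$ be $A^+$ with $\lambda$ replaced by a complex number $z$, $\operatorname{Im}z\le0$.

Choose an even smooth $\hat\rho\ge0$ supported in a sufficiently short interval $[-t_0,t_0]$. Then $\rho(\mu)=\int\hat\rho(s)e^{-is\mu}ds$ is positive on the range of $\mu$ under consideration. Define

$$N=\frac{\mathcal F}{2\pi}\Big(\frac{\det K}{\pi^{d-1}\hbar}\Big)^{1/2},\qquad b=N^{1/2}\rho(A_0)g_0,\qquad h_\pm(\mu)=\langle b,(A^\pm-\mu)^{-1}b\rangle.$$

The vector $b$ is a short piece of Gaussian beam, of norm $O(1)$. Appendix C proves three facts.

First, in measure with respect to $\mu$ and uniformly in $\lambda$,

$$\frac{\Delta E}{\Gamma}-\frac{h_+-h_-}{\rho(\mu)^2}\longrightarrow0.\tag{14}$$

Second, let $A$ be $A^-$, or $A_z$ with $z=0$ or $\operatorname{Im}z<0$, and let $r$ be the corresponding $r^-$ or $r^+(z)$. For each $t\ge0$,

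$$\langle b,e^{-itA}b\rangle=\sum_{k\ge0}c_k\,(re^{i\Theta})^k\,(\hat\rho*\hat\rho)(t-kT)+o(1).\tag{15}$$

Third, if $\operatorname{Im}z<0$ and $\sum_j\xi_j=\infty$, the film absorbs the beam:

$$\lim_{t\to\infty}\ \limsup_{\hbar\to0}\|e^{-itA_z}b\|=0.\tag{16}$$

It suffices to prove the results below along subsequences on which $e^{i\Theta}$ converges. Indeed, $\Theta$ enters (13) as a translation of $\mu$, and translations are continuous for convergence in measure. We work along such a subsequence.

For $\operatorname{Im}\mu>0$ we have $(A-\mu)^{-1}=i\int_0^\infty e^{it(\mu-A)}dt$. By (15) and dominated convergence, the corresponding $h_\pm$ converge in the upper half-plane to functions $h_\pm^\infty$. Their boundary values are

$$h_\pm^\infty(\mu)=\ell(\mu)+\rho(\mu)^2\,\mathcal G_\pm,\tag{17}$$

where $\ell(\mu)=-\int_0^\infty(\hat\rho*\hat\rho)(t)\sin\mu t\,dt$ is real and common to both sectors.

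For $s>0$, the functions $e^{ish_\pm}$ are holomorphic and bounded by 1 in the upper half-plane. Their values there are Poisson integrals of their boundary values, and Poisson kernels span a dense subspace of $L^1(\mathbb R)$. Therefore $e^{ish_\pm}\to e^{ish_\pm^\infty}$ weak-$*$ on the real axis.

## IV. Stable orbits and the Fabry–Pérot effect

Suppose $T<\infty$ and the Poincaré map is linearly stable, meaning diagonalisable with eigenvalues of modulus one. It is then symplectically conjugate to a product of rotations by angles $\vartheta=(\vartheta_1,\dots,\vartheta_{d-1})$. Thus $\mathcal M_\perp$ has an orthonormal basis of transverse modes $\phi_l$, $l\in\mathbb N^{d-1}$, with eigenvalues $e^{-i(\theta_0+l\cdot\vartheta)}$. Put $P_l=|\langle\phi_l,G_\perp\rangle|^2$, so that $\sum_lP_l=1$.

**Result 2.** *Assume (H1)–(H3), linear stability and $\lambda=0$. If $m$ is odd, then*

$$\frac{\Delta E}{\Gamma}=-\sum_{l}\frac{P_l}{\sin(\Theta+\mu T-\theta_0-l\cdot\vartheta)}+o(1)\tag{18}$$

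*in measure on bounded intervals of $\mu$. If $m$ is even, $\Delta E/\Gamma\to0$ in measure.*

For the proof, sum the geometric series in (12):

$$\mathcal G(e^{i\theta})=-\tfrac12\sum_lP_l\cot\tfrac12(\theta-\theta_0-l\cdot\vartheta).$$

The $P_l$ decrease faster than any power, so this series converges almost everywhere. Its sum is real, and hence $|e^{ish_\pm^\infty}|=1$ almost everywhere.

Weak convergence together with convergence of norms gives strong convergence. So $e^{ish_\pm}\to e^{ish_\pm^\infty}$ in $L^2_{\rm loc}$ for every $s>0$, which implies $h_\pm\to h_\pm^\infty$ in measure. By (14) and (17), $\Delta E/\Gamma=\mathcal G_+-\mathcal G_-+o(1)$. This difference vanishes for even $m$. For odd $m$, use $\cot\frac\theta2+\tan\frac\theta2=2/\sin\theta$. ∎

For $d=1$ there is one term, and $\theta_0$ is the Maslov phase $\pi/2$. We recover the inverse sine of [1], with the asymptotically exact prefactor $\Gamma$. For $d\ge2$, each transverse mode adds its own series of resonances. Only linear stability is needed, and the rest of the central phase space may be chaotic.

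## V. Unstable or aperiodic trajectories and the Cauchy law

When $\operatorname{Im}\mathcal G>0$ on the circle, the orbit sum is complex and cannot equal the splitting. It gives the parameters of a distribution instead. We need the trajectory to keep crossing the film:

**(H4)** $\sum_j\xi_j=\infty$.

**Result 3.** *Assume (H1)–(H4). Draw $(\mu,\lambda)$ from any $\hbar$-independent probability density with compact support in $\mathbb R\times[0,\infty)$. Let $\mathcal C$ be an independent standard Cauchy variable. As $\hbar\to0$, the Lévy distance between the law of $\Delta E/\Gamma$ and the law of*

$$\operatorname{Re}(\mathcal G_+-\mathcal G_-)+\mathcal C\,\operatorname{Im}(\mathcal G_++\mathcal G_-)\tag{19}$$

*tends to zero. In particular, if $T=\infty$,*

$$\operatorname{Prob}(\Delta E\le x\,\Gamma)\longrightarrow\frac12+\frac1\pi\arctan x\qquad(x\in\mathbb R).\tag{20}$$

The proof uses the fact that the film acts on the even sector only. Averaging over its strength makes that strength complex, and a film of complex strength is an absorber.

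We use the weak-type inequality of Kolmogorov and Loomis [12]: the Stieltjes transform of a positive measure of mass $I$ exceeds $\eta$ in modulus on a set of length at most $CI/\eta$. If $A$ generates a contraction semigroup $e^{-itA}$, then $\langle f,(A-\mu)^{-1}f\rangle$ is such a transform, with mass $\|f\|^2$. Polarisation gives

$$\operatorname{meas}\{\mu\in\mathbb R:|\langle f_1,(A-\mu)^{-1}f_2\rangle|>\eta\}\le C\|f_1\|\|f_2\|/\eta.\tag{21}$$

Fix $z$ with $\operatorname{Im}z<0$. For any $t'>0$,

$$h_+(\mu,z)=i\int_0^{t'}e^{i\mu t}\langle b,e^{-itA_z}b\rangle\,dt+e^{i\mu t'}\langle b,(A_z-\mu)^{-1}e^{-it'A_z}b\rangle.$$

The integral converges by (15). By (16) and (21), the last term is small in measure when $t'$ is large. The limiting series converges absolutely, since $|r^+(z)|<1$. Therefore

$$h_+(\mu,z)\to h_+^\infty(\mu,z)\quad\text{in measure for real }\mu.\tag{22}$$

Now fix a real $\mu\notin\operatorname{spec}A^-$. The operator $A_z-\mu$ is invertible for $\operatorname{Im}z<0$, because a null vector would vanish on $\Sigma$ and be an eigenvector of $A^-$. Moreover,

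$$\operatorname{Im}h_+(\mu,z)=\tfrac12|\operatorname{Im}z|\,\|(A_z-\mu)^{-1}b\|^2_{L^2(\Sigma)}\ge0.$$

So for $s>0$ the function $z\mapsto e^{ish_+(\mu,z)}$ is bounded and holomorphic in the lower half-plane. Let $\mathcal P_z(\lambda)$ be the Poisson kernel. For every $f\in L^1(\mathbb R)$,

$$\iint f(\mu)\mathcal P_z(\lambda)\,e^{is[h_+(\mu,\lambda)-h_-(\mu)]}\,d\lambda\,d\mu=\int f(\mu)\,e^{ish_+(\mu,z)}\;\overline{e^{ish_-(\mu)}}\,d\mu.\tag{23}$$

On the right, the first exponential converges boundedly in measure by (22), and the second converges weak-$*$ by Sec. III C. Their product therefore converges weak-$*$. This is the step that establishes the independence of the two sectors.

The limit $e^{ish_+^\infty(\mu,z)}$ is itself a Poisson integral in $\lambda$. Its boundary values are given by (17) almost everywhere, because $r^+(z)$ is a finite Blaschke product. The products $f(\mu)\mathcal P_z(\lambda)$ span a dense subspace of $L^1(\mathbb R^2)$. We conclude that

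$$e^{is(h_+-h_-)}\longrightarrow\exp\Big(is\rho^2\operatorname{Re}(\mathcal G_+-\mathcal G_-)-|s|\rho^2\operatorname{Im}(\mathcal G_++\mathcal G_-)\Big)$$

weak-$*$ in $(\mu,\lambda)$. The case $s<0$ follows by complex conjugation.

By Lévy's continuity theorem, $(\mu,\lambda,h_+-h_-)$ converges jointly in law, and its last component tends to $\rho(\mu)^2$ times (19). Dividing by $\rho(\mu)^2$ and using (14) proves (19). Setting $\mathcal G_\pm=i/2$ gives (20). ∎

Three consequences follow.

*An arbitrarily weak film suffices.* The density may be supported in $0\le\lambda\le\lambda_0$ for any $\lambda_0>0$. In the aperiodic case, the median of $|\Delta E|/\Gamma$ tends to 1 for every such choice.

*An unstable orbit modulates the law.* If the Poincaré map has an eigenvalue $\Lambda$ with $|\Lambda|>1$, the Gaussian overlaps satisfy $c_k=O(|\Lambda|^{-k/2})$. The series (12) then converges on the circle, and $\operatorname{Im}\mathcal G>0$ except at finitely many points. The sum over repetitions gives the centre and width of the Cauchy law.

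*Chaos is not required*, in agreement with the numerical observations of [13]. For example, take

$$V=V_1(q_1)+\tfrac12\omega^2\big(q_2-\epsilon f(q_1)\big)^2.$$

Here $V_1$ is a triple well whose central part is parabolic, with frequency incommensurate with $\omega$, and $f\ge0$ is a non-zero even bump supported inside the barriers. Hypotheses (H1)–(H3) hold at $\epsilon=0$ and persist for small $\epsilon$. To first order, $y_2=\epsilon\omega\int_{-\infty}^0e^{\omega\tau}f(q_1(\tau))\,d\tau\neq0$. The real trajectory is then an aperiodic Lissajous curve with constant $\xi_j$, so (20) applies.

## VI. Conclusions

For the lowest doublet of a triple well, these results settle the role of the staircase sum proposed in [1]. One real trajectory selects the orbits. If it is periodic and stable, their sum is the splitting. If it is periodic and unstable, their sum gives the parameters of a Cauchy law. If it is aperiodic, no staircase orbit has the minimal imaginary action $2\mathcal A$, yet the splitting is of order $\Gamma$ and obeys (20).

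Results 1 and 2 need no film. Result 3 uses the film to decorrelate the parities, and we have not proved it for $\lambda\equiv0$. We have also not treated the cores of the resonances excluded by (3), highly excited outer states, or islands bounded by purely dynamical barriers.

## Appendix A

We first prove (4). Take a cut-off $\zeta$ supported in the Dirichlet ball and equal to 1 near $a$, including on the parts of the supports of $\chi$ and $B$ in $\Omega$. Then $\zeta\psi$ is a quasimode with exponentially small error, so each sector has an eigenvalue in the stated window.

Conversely, let $u$ be a normalised eigenfunction with eigenvalue in that window. By Agmon's estimate [4], $u$ and $\nabla u$ are exponentially small on the support of $\nabla\zeta$. Thus $(1-\zeta)u$ is a quasimode of $\hat H_c^\pm$, and (3) forces it to be exponentially small. Likewise $\zeta u$ is a quasimode of the Dirichlet operator, whose ground state is isolated by a gap of order $\hbar$.

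This proves (4) up to a choice of sign. It also proves uniqueness, since two such eigenfunctions cannot be orthogonal. The constant $c$ depends only on $V$ and $\zeta$. We take the supports of $\chi$ and $B$ within Agmon distance $c/2$ of the minima.

We next prove (10). For a bounded Lipschitz weight $\theta$, integration by parts gives

$$\int\big(V+B-E-\tfrac12|\nabla\theta|^2\big)e^{2\theta/\hbar}|u|^2\le\operatorname{Re}\langle e^{2\theta/\hbar}u,(\hat H_c^\pm-E)u\rangle.$$

The boundary term has been dropped because $\lambda\ge0$. Choose

$$\theta=d_Z-C\hbar\log\frac{d_Z}{C\hbar}\quad\text{where }d_Z\ge C\hbar,$$

and $\theta=d_Z$ elsewhere.

Outside $Z$ we have $V+B\ge c_1d_Z$ for some $c_1>0$. Indeed $d_Z=O(V^{3/2})$ near $U$, and $d_Z$ is bounded. Where $d_Z\ge C\hbar$, the bracket in the integral is therefore at least $c_1C\hbar-E$. This exceeds $\hbar$ for large $C$, since $E=O(\hbar)$. Elsewhere the weight is bounded and the bracket is bounded below.

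With (3), it follows that $\|e^{d_Z/\hbar}R^\pm e^{-d_Z/\hbar}\|\le\hbar^{-C'}$. Taking adjoints,

$$\|R^\pm f\|_{L^2(0<q_1<\delta)}\le\hbar^{-C'}\|e^{-d_Z/\hbar}f\|.$$

If $f$ vanishes in this slab, Caccioppoli's inequality gives a bound of the same form for $\nabla R^\pm f$ in its middle third.

Let $\zeta_1(q_1)$ rise from 0 to 1 across that middle third. Then $R^+f_2=\zeta_1R^-f_2-R^+[\hat H_c,\zeta_1]R^-f_2$, so

$$\langle f_1,Df_2\rangle=-\langle R^+f_1,[\hat H_c,\zeta_1]R^-f_2\rangle.$$

The two bounds now give (10).

## Appendix B

We use the one-well WKB theorem [4]. Near $a$ and near any compact part of the instanton before $y$, there is a function $\psi_W=\hbar^{-d/4}\mathsf a\,e^{-\varphi/\hbar}$, with $\mathsf a\sim\sum_j\hbar^j\mathsf a_j$, such that

$$(\hat H-\varepsilon)\psi_W=O(\hbar^\infty)e^{-\varphi/\hbar}.$$

Near $a$, moreover, $e^{\varphi/\hbar}(\psi-\psi_W)=O(\hbar^\infty)$ in $L^2$. The term $\hbar\mu\chi$ enters only the transport equations, the first of which gives (6).

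By (H2), $\varphi+d_Z\ge\mathcal A$, with equality only on the instanton. Together with (4) and the choice of supports, this shows that $f^\pm-(B-\hbar\mu\chi)\psi_W$ is negligible.

**Transverse convexity.** Transport the tangent vector $(X,KX)$ of (2) back to a small negative time $\tau$. Its position component along $\mathbf n$ is $O(\tau)$, while $\mathbf n\cdot\dot q\sim\mathcal F|\tau|$. Subtracting a bounded multiple of the flow vector $(\dot q,\nabla V)$ makes the position orthogonal to $\mathbf n$.

The scalar product of position and momentum then tends to $X\cdot KX$, because $\nabla V(y)\parallel\mathbf n$. Hence the quadratic form $\varphi''(q(\tau))$ on $\mathbf n^\perp$ tends to $K$. It is at least $2c_0$ for some fixed $c_0>0$ and all small $|\tau|$.

**A Gaussian source.** Let $\tau_1>0$ be small, and put $y_*=q(-\tau_1)$ and $v_*=\dot q(-\tau_1)$. Choose a smooth function $\sigma$ equal to $\mathbf n\cdot(q-y_*)$ near $y_*$. We require it to be negative on the earlier part of the instanton and on the supports of $B$ and $\chi$, and positive on the later part. For large $\kappa$, the phase $\Phi_*=\varphi+\kappa\sigma^2/2$ satisfies $\Phi_*''(y_*)>c_0$.

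Set

$$v_1=\zeta_2\;\tfrac12\operatorname{erfc}\big(\sigma\sqrt{\kappa/2\hbar}\big)\,\psi_W.$$

The cut-off $\zeta_2$ equals 1 on those supports in $\Omega$ and near the instanton up to $y_*$. Terms containing derivatives of $\zeta_2$ are negligible, since on their support either $\varphi+d_Z>\mathcal A$ or $\sigma>0$. Differentiating the error function gives

$$f^\pm=(\hat H_c-\varepsilon)v_1+\hbar^{1/2-d/4}\,\tilde{\mathsf a}\,e^{-\Phi_*/\hbar}+\text{negligible},\tag{B1}$$

where the symbol $\tilde{\mathsf a}$ has leading value

$$\tilde{\mathsf a}_0(y_*)=(\kappa/2\pi)^{1/2}(\mathbf n\cdot v_*)\,\mathsf a_0(y_*).$$

We may cut $\tilde{\mathsf a}$ off in any fixed neighbourhood of $y_*$, because $\Phi_*+d_Z>\mathcal A$ away from $y_*$.

**The last imaginary-time step.** Extend $\Phi_*$ from such a neighbourhood to $\mathbb R^d$, with bounded Hessian at least $c_0$. Modify $V$ away from $U$ so that $|V''|\le C_1$. On $-\tau_1\le\tau\le0$, solve

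$$\partial_\tau\Phi+\tfrac12|\nabla\Phi|^2=V,\qquad\Phi(-\tau_1)=\Phi_*.$$

Along characteristics, $d\Phi''/d\tau=V''-(\Phi'')^2$. By Riccati comparison, $\Phi''$ stays bounded and at least $c_0/2$ if $\tau_1$ is small in terms of $c_0$ and $C_1$ alone. Thus $\tau_1$ can be chosen before $\kappa$, and $\Phi$ is globally smooth and strictly convex.

The characteristic from $y_*$ is the instanton. Therefore $\Phi(0,\cdot)$ has its minimum $\mathcal A$ at $y$.

Solve the transport equations with initial value $\tilde{\mathsf a}$. This gives $w(\tau)=\hbar^{1/2-d/4}\tilde{\mathsf a}(\tau)e^{-\Phi(\tau)/\hbar}$, supported in a thin tube of characteristics, with

$$(\hbar\partial_\tau+\hat H_c-\varepsilon)w(\tau)=O(\hbar^\infty)e^{-\Phi/\hbar}.\tag{B2}$$

We claim that $\Phi+d_Z\ge\mathcal A$ on this tube. At a fixed point of $U$ we have $\partial_\tau\Phi\le0$, so $\Phi(\tau)\ge\Phi(0)\ge\mathcal A$ there. Along a characteristic outside $U$,

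$$\frac{d\Phi}{d\tau}=\tfrac12|\dot q|^2+V\ge\sqrt{2V}\,|\dot q|\ge\Big|\frac{d}{d\tau}d_Z\Big|.$$

So $\Phi+d_Z$ does not decrease outside $U$. It is at least $\mathcal A$ initially and on $U$, which proves the claim.

The error in (B2) is therefore negligible. Integrating (B2) and using (B1) gives (11), with

$$w=w(0),\qquad v=v_1+\hbar^{-1}\int_{-\tau_1}^0w(\tau)\,d\tau.$$

Taylor expansion of $w$ at $y$ gives the form (9), with $Q=\Phi''(0,y)$.

**The prefactor.** Let $Y(\tau)$ and $\tilde Y(\tau)$ be the Jacobian matrices of the characteristic flows of $\varphi$ and $\Phi$, started at $y_*$. Along the instanton, the transport equations say that $\mathsf a_0^2\det Y$ and $\tilde{\mathsf a}_0^2\det\tilde Y$ are both multiplied by $e^{(\Delta\varphi(a)+2\mu)(\tau+\tau_1)}$. Call this factor $\mathcal E$ at $\tau=0$.

The two matrices agree on $\mathbf n^\perp$, and by (2) they map it into itself at $\tau=0$. Let $\mathcal D$ be the determinant of this restriction. It is non-zero because $\tilde Y(0)$ is invertible. Equation (2) then also shows that $Q$ restricts to $K$.

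Since $Yv_*=\dot q$, we have $\det Y\sim|\dot q|\,\mathcal D/(\mathbf n\cdot v_*)$ as $\tau\to0$. Hence

$$J=\mathcal E\,\mathsf a_0(y_*)^2(\mathbf n\cdot v_*)/\mathcal D.$$

Next, $\tilde Yv_*=\dot q+\kappa(\mathbf n\cdot v_*)\eta$, where $\eta$ is the Jacobi field with $\eta(-\tau_1)=0$ and $\dot\eta(-\tau_1)=\mathbf n$. Conservation of the Wronskian $\dot\eta\cdot\dot q-\eta\cdot\nabla V$ gives $\mathcal F\,\mathbf n\cdot\eta(0)=\mathbf n\cdot v_*$. Thus

$$\det\tilde Y(0)=\kappa(\mathbf n\cdot v_*)\mathcal D/\mathcal F.$$

It follows that $\mathcal D>0$ and $\tilde{\mathsf a}_0(0,y)^2=\mathcal FJ/2\pi$, which is the prefactor in (9).

## Appendix C

We use the propagation theorem for Gaussian packets [14]. For bounded $t$ and any $L$, the function $u_\alpha(t)=e^{-itA_0}g_\alpha$ equals, up to $O(\hbar^L)$ in norm, a finite sum

$$\hbar^{-d/4}\,e^{\frac i\hbar\left[\int_0^t|p|^2+E_0t+p(t)\cdot(q-x(t))\right]}\sum_j\hbar^{j/2}G_{\alpha,j}\Big(t,\frac{q-x(t)}{\sqrt\hbar}\Big).\tag{C1}$$

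Each $G_{\alpha,j}$ is a polynomial times a Gaussian, and $G_{0,0}=\mathcal M(t)G$. Cut off near $x(t)$, such sums solve the equation to arbitrarily high order. We use them in place of $u_\alpha$ whenever supports or boundary values are needed.

**Overlaps.** By (C1), the overlap $\langle g_\beta,\mathsf S^ju_\alpha(t)\rangle$ is $O(e^{-c\varrho^2/\hbar})+O(\hbar^L)$. Here $\varrho$ is the phase-space distance from $\mathsf S^j(x(t),p(t))$ to $(y,0)$. Only windows of width $\sqrt\hbar$ around the times $kT$ contribute.

At $t=kT+\sqrt\hbar\,s$, the reflected trajectory has position $y+O(\hbar s^2)$ and momentum $\sqrt\hbar\,s\mathcal F\mathbf n+O(\hbar^{3/2}|s|^3)$. Therefore

$$e^{-ik\Theta}\langle g_0,\mathsf S^{km}u_0(t)\rangle\longrightarrow\int G\,e^{is\mathcal F\mathbf n\cdot X}\,\mathcal M^kG\;dX,$$

with Gaussian domination in $s$ up to the $O(\hbar^L)$ remainder. Integrating over $s$ restricts $X$ to $\mathbf n^\perp$. By the definition of $N$,

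$$N\int_{t\approx kT}\langle g_0,\mathsf S^{km}u_0(t)\rangle\,dt=c_ke^{ik\Theta}+o(1).\tag{C2}$$

For all $\alpha,\beta$, the corresponding integrals of absolute values are $O(1)$. In particular, the vectors

$$b_\alpha=N^{1/2}\rho(A_0)g_\alpha=N^{1/2}\int\hat\rho(s)u_\alpha(s)\,ds$$

have norm $O(1)$, and $b_0=b$.

**Proof of (14).** The function $[\rho(\nu)-\rho(\mu)]/(\nu-\mu)$ has a bounded Fourier transform supported in $[-t_0,t_0]$. By (C1),

$$b_\alpha=N^{1/2}\rho(\mu)g_\alpha+(A^\pm-\mu)v_\alpha+O(\hbar^L),$$

where $v_\alpha$ is supported near $y$ and is the same for both sectors.

The operator $\hbar D=(A^+-\mu)^{-1}-(A^--\mu)^{-1}$ annihilates the middle term. The squared prefactor in (9) equals $\hbar N\Gamma$. Thus, under (3), Eq. (8) becomes

$$\rho(\mu)^2\frac{\Delta E}{\Gamma}=h_+-h_-+\sum_{\alpha,\beta}O(\hbar^{1/2})\langle b_\alpha,\hbar D\,b_\beta\rangle+o(1).$$

The sum is finite, and the $b_\alpha$ do not depend on $\mu$. By (21), it tends to zero in measure.

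**Proof of (15) and (16).** In the odd sector, and in the even sector with $z=0$, the evolution is $u_0\mp\mathsf Su_0$ by the method of images.

For $\operatorname{Im}z<0$ we reflect the beam in the standard way [15]. Put $\Pi_j=r_1(z)\cdots r_j(z)$, $\Pi_0=1$, $\Pi_{-1}=0$, and

$$\Psi(t)=\gamma_0(t)\,u_0(t)+\gamma_1(t)\,\mathsf Su_0(t).$$

Between the $j$th and $(j+1)$th crossings, the packet $\mathsf S^ju_0$ is inside $\Omega$, and we give it the coefficient $\Pi_j$. The other packet is outside $\Omega$. Its coefficient changes smoothly from $\Pi_{j-1}$ to $\Pi_{j+1}$ in the middle of that interval. Then $\Psi$ solves the equation in $\Omega$ up to $O(\hbar^L)$.

Near the $j$th crossing, the definition of $r_j$ gives on $\Sigma$

$$(\hbar\partial_1-z)\Psi=\Pi_{j-1}(1-r_j)\,(\hbar\partial_1+i\xi_j)\,\mathsf S^{j-1}u_0.$$

By (C1) and transversality, this is $O(\hbar^{1/2})$ in $L^2(\Sigma\times\text{time})$. Consequently

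$$\Psi_b(t)=N^{1/2}\int\hat\rho(s)\Psi(t+s)\,ds$$

has a boundary residual $\mathcal R$ of norm $O(\hbar^{1/4})$, and $\Psi_b(0)=b+O(\hbar^L)$.

The error $e=e^{-itA_z}b-\Psi_b$ satisfies

$$\frac d{dt}\|e\|^2\le-|\operatorname{Im}z|\,\|e\|_\Sigma^2+\|\mathcal R\|_\Sigma\|e\|_\Sigma+O(\hbar^L)\le\frac{\|\mathcal R\|_\Sigma^2}{4|\operatorname{Im}z|}+O(\hbar^L).$$

Hence $\|e\|=O(\hbar^{1/4})$ for bounded times.

By the group property of $e^{-itA_0}$,

$$\langle b,\Psi_b(t)\rangle=N\sum_{j=0,1}\iint\hat\rho(s)\hat\rho(s')\,\gamma_j(t+s)\,\langle g_0,\mathsf S^ju_0(t+s-s')\rangle\,ds\,ds'+o(1).$$

Near $kT$ the relevant coefficient is $\Pi_{km}=(r^+)^k$, so (C2) gives (15). The two cases covered by images are the same computation with $\Pi_j=(\mp1)^j$.

Finally, the overlap bound gives

$$\|\Psi_b(t)\|\le C\max_{j,\,|s|\le t_0}|\gamma_j(t+s)|+o(1),$$

with $C$ independent of $t$. The $\xi_j$ are bounded, and

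$$|r_j(z)|^2=1-\frac{4\xi_j|\operatorname{Im}z|}{|\xi_j+iz|^2}.$$

Thus $\sum_j\xi_j=\infty$ implies $\Pi_j\to0$, which proves (16).
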